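\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\JM}{\mathrm{JM}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{Joint moments of derivatives of CUE characteristic polynomials and large gaps between zeros of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be the upper limit of the gaps between consecutive zeros of Hardy's function, in units of the mean spacing. Hall proposed to approach the conjecture $\Lambda=\infty$ through the joint moments predicted by random matrix theory. We show that this approach succeeds, and we determine its strength. Without assuming the Riemann hypothesis, the conjectured joint moments of total degree $2k$ imply $\Lambda\ge k-O(\log^2k)$, and no bound above $k+1$ can follow from these moments alone. The proof writes the joint moments of all the derivatives as Gram determinants. The same representation applies to the twisted fourth moment and gives $\Lambda>3.4$ unconditionally, improving the bound $3.18$ of Bui and Milinovich. We also find the large $k$ asymptotics of the joint moments of the characteristic polynomial and its first derivative, and deduce that these already suffice for $\Lambda=\infty$.
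\end{abstract}

\section{Introduction}

One of the main reasons for studying joint moments of Hardy's function $Z(t)$ and its derivatives is that they detect large gaps between zeros. Let $t_1<t_2<\cdots$ be the positive zeros of $Z$, and put
\[
\Lambda=\limsup_{n\to\infty}\ (t_{n+1}-t_n)\frac{\log t_n}{2\pi}.
\]
It is conjectured that $\Lambda=\infty$. Hall \cite{Hall02} observed that Wirtinger's inequality converts mean values of $Z$ and $Z'$ into lower bounds for $\Lambda$, and in \cite{Hall05} he obtained $\Lambda>2.63$ from the fourth moment. By inserting a Dirichlet polynomial, Bredberg \cite{Bred} reached $2.766$ and Bui and Milinovich \cite{BM} reached $3.18$. The last is the best bound that we know of in the literature.

Hall \cite{Hall04} also showed that the higher joint moments conjectured by Hughes \cite{Hughes} give better bounds, and he worked these out for moments of small degree. Whether the moment conjectures lead all the way to $\Lambda=\infty$ was left open; see also the discussion by Dehaye \cite{Deh}. J.~and R.~Steuding \cite{SS} obtained $\Lambda=\infty$ under different assumptions, which include conjectures on discrete moments over the zeros.

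The constants in the joint moment conjectures have since been expressed through partition sums, Bessel determinants and Painlev\'e transcendents \cite{CRS,FW,Deh,Bailey}. Keating and Wei \cite{KW1,KW2} extended this theory to derivatives of higher order and found recursions for the constants; see \cite{AGKW} for the general case. Forrester and Wei \cite{FoWei} have applied such joint moments to gaps between zeros of the derivatives of $Z$. In this paper we determine, to leading order in $k$, how large a gap the joint moments of degree $2k$ force, and we use the method to improve the unconditional bound.

\subsection{Main results}

For $A\in\U(N)$ with eigenvalues $e^{\ii\theta_1},\dots,e^{\ii\theta_N}$, let $Z_A(\theta)=\prod_{j}2\sin\frac{\theta-\theta_j}{2}$. This is defined up to a sign, which plays no role below. For $n=(n_1,\dots,n_{2k})\in\mathbb Z_{\ge0}^{2k}$ put $|n|=\sum n_j$ and
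\[
F(n)=\lim_{N\to\infty}\frac1{N^{k^2+|n|}}\int_{\U(N)}\prod_{j=1}^{2k}Z_A^{(n_j)}(0)\,dA,
\]
where $dA$ is Haar measure. Let $a_k=\prod_p(1-1/p)^{k^2}\sum_{m\ge0}d_k(p^m)^2p^{-m}$. We write $\JM(k)$ for the joint moment conjecture of degree $2k$, which states that for every $n\in\mathbb Z_{\ge0}^{2k}$
\begin{equation}\label{JM}
\frac1T\int_0^T\prod_{j=1}^{2k}Z^{(n_j)}(t)\,dt=\big(a_kF(n)+o(1)\big)(\log T)^{k^2+|n|}.
\end{equation}
This is the leading order of the shifted moment conjecture of \cite{CFKRS}, differentiated in the shifts. It contains the conjectures of Hughes and of Keating and Wei with even exponents.

Our first main result turns \eqref{JM} into large gaps. The Riemann hypothesis is not assumed anywhere in this paper.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for every $k\ge2$, $\JM(k)$ implies
\[
\Lambda\ge k-C\log^2k .
\]
In particular, if $\JM(k)$ holds for infinitely many $k$, then $\Lambda=\infty$.
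\end{thm}

The proof applies to any family of real functions with these moments (Proposition \ref{prop:model}). In that generality the bound is asymptotically sharp.

\begin{thm}\label{thm:sharp}
For all $N,k\ge1$ there is a random matrix $A\in\U(N)$, with law invariant under $A\mapsto e^{\ii\varphi}A$, such that
\begin{enumerate}
\item[(i)] every joint moment $\E\prod_{j=1}^{2k}Z_A^{(n_j)}(0)$ is exactly equal to its value for Haar measure;
\item[(ii)] almost surely, all gaps between consecutive eigenangles are at most $2\pi(k+1)/(N+k)$.
\end{enumerate}
\end{thm}

So the moments of degree $2k$ cannot by themselves give more than $\Lambda\ge k+1$. Our second main result is unconditional.

\begin{thm}\label{thm:uncond}
We have $\Lambda>3.4$.
\end{thm}

Our third main result concerns the moments originally used by Hall, which involve only the first derivative. Following \cite{KW2}, let $F_1(M,k)$ denote $F(n)$ when $2M$ of the $n_j$ equal $1$ and the others equal $0$. Thus $F_1(0,k)=g_k:=G^2(k+1)/G(2k+1)$, where $G$ is the Barnes function.

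\begin{thm}\label{thm:largek}
Uniformly for integers $0\le M\le k$,
\[
F_1(M,k)=g_k\,\frac{(2M)!}{M!\,8^M(4k^2-1)^M}\exp\Big(\frac{M^2}{k^2}+O\Big(\frac1k\Big)\Big).
\]
In particular, $F_1(k,k)\sim\sqrt2\,e\,(8ek)^{-k}g_k$ as $k\to\infty$.
\end{thm}

The numbers $F_1(k,k)$ are the constants of Conrey, Rubinstein and Snaith \cite{CRS} for the moments of $Z'$.

\begin{cor}\label{cor:hall}
Suppose that \eqref{JM} holds for the two moments $\int Z^{2k}$ and $\int (Z')^{2k}$. Then
\[
\Lambda\ge\frac1\pi\Big(\frac{F_1(0,k)}{F_1(k,k)}\Big)^{1/2k},
\]
and the right-hand side is asymptotic to $\sqrt{8ek}/\pi$ as $k\to\infty$.
\end{cor}

Hence Hughes' conjecture already implies $\Lambda=\infty$. Comparing with Theorem \ref{thm:main}, the higher derivatives raise the bound from order $\sqrt k$ to order $k$. We stress that Theorem \ref{thm:main} and Corollary \ref{cor:hall} are conditional. The conjecture $\JM(k)$ is open for $k\ge3$, and we do not prove $\Lambda=\infty$ unconditionally.

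\subsection{Summary of ideas and methods}

Let $e_x(u)=e^{\ii xu}$ in $\cH=L^2(-\frac12,\frac12)$. A formula of the type found by Br\'ezin and Hikami \cite{BH} lets us restate $\JM(k)$ as follows: after normalization, the correspondence
\[
e_{x_1}\wedge\dots\wedge e_{x_k}\ \longmapsto\ \prod_{i<j}(x_j-x_i)\prod_{j=1}^kZ\Big(t+\frac{x_j}{\log T}\Big)
\]
asymptotically preserves inner products. If $Z(t+x/\log T)=0$, then every wedge containing $e_x$ is sent to $0$ at that $t$. On the other hand, the vectors $e_x$ with $|x|\le\pi\lambda$ lie very close to one subspace of dimension about $\lambda$, a phenomenon that goes back to Landau and Pollak \cite{LP}. When $k$ is a little larger than $\lambda$, these two facts are incompatible with a zero in every interval of $\lambda$ mean spacings. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:sharp} we confine the eigenvalues to a lattice with $N+k$ sites. This is a variant of Tao's alternative circular unitary ensemble, which has $2N$ sites and whose moments were computed by Rodgers and Vallabhaneni \cite{RV}.

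For Theorem \ref{thm:uncond} we keep Hall's device \cite{Hall05} of applying Wirtinger's inequality to a product of two shifted zeta functions, with an amplifier as in \cite{Bred,BM}. In the picture above, a short partial sum of $\zeta(\frac12+\ii t)$ adds to the wedge a vector supported near one end of $(-\frac12,\frac12)$. A short partial sum of $\zeta(\frac12-\ii t)$ adds a vector supported near the other end. We divide the available length $T^{1/4}$ equally between the two ends, and the problem reduces to one $4\times4$ determinant. Amplifiers with two pieces have been used by Durkan and Page \cite{DP} to bound moments from below.

Theorem \ref{thm:largek} comes from the $\sigma$-Painlev\'e III$'$ equation. After one differentiation it gives a recursion with positive terms, which is easy to estimate.

\subsection{Notation}

We write $\ii^2=-1$, $L=\log T$ and $\Delta(x)=\prod_{i<j}(x_j-x_i)$. The inner product of $\cH$ is linear in the first argument, and $e_x'=\partial_xe_x$. The letter $u$ also denotes the operator of multiplication by $u$ on $\cH$. The letter $C$ denotes an absolute constant that may change from line to line.

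\section{Joint moments as Gram determinants}

For $\xi,\eta\in\mathbb C^k$ define the entire function
\begin{equation}\label{Mdet}
\cM_k(\xi,\eta)=\frac1{\Delta(\xi)\Delta(-\eta)}\det\Big(\int_{-1/2}^{1/2}e^{(\xi_i-\eta_j)u}\,du\Big)_{i,j=1}^k .
\end{equation}
With $z=(\xi,\eta)\in\mathbb C^{2k}$, it has the well-known expansion (see \cite{BH,BG,CFKRS})
\begin{equation}\label{Msum}
\cM_k(z)=\sum_{\substack{U\subset\{1,\dots,2k\}\\|U|=k}}\cM_U(z),\qquad
\cM_U(z)=\frac{\exp\big(\frac12\sum_{i\in U}z_i-\frac12\sum_{j\notin U}z_j\big)}{\prod_{i\in U,\,j\notin U}(z_i-z_j)} .
\end{equation}
Put $m_k(x,y)=\cM_k(\ii x,\ii y)$. For $x,y\in\mathbb R^k$ we then have
\begin{equation}\label{gram}
\Delta(x)\Delta(y)\,m_k(x,y)=\det\big(\langle e_{x_i},e_{y_j}\rangle\big)_{i,j=1}^k .
\end{equation}

\begin{lem}\label{lem:det}
Let $\nu$ be a probability measure on the unit circle for which $1,z,\dots,z^{N+k-1}$ are orthonormal. Let the eigenvalues of $A\in\U(N)$ have law $\frac1{N!}|\Delta(z)|^2\,d\nu^{\otimes N}(z)$. Then $\E\prod_{j=1}^{2k}Z_A(x_j/N)$ does not depend on $\nu$, and
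\[
N^{-k^2}\,\E\prod_{j=1}^{2k}Z_A(x_j/N)\longrightarrow m_k(x)
\]
locally uniformly in $x\in\mathbb C^{2k}$. In particular, $F(n)=\partial^nm_k(0)$.
\end{lem}

\begin{proof}
For $w\in\mathbb C^k$, the product $\Delta(z)\Delta(w)\prod_i\det(w_i-A)$ is the Vandermonde determinant $\Delta(z,w)$ of order $N+k$. Expand it along the $k$ columns containing the $w_i$. By Andr\'eief's identity, the complementary minors are orthonormal for $\frac1{N!}d\nu^{\otimes N}$. The Cauchy--Binet formula now gives
\[
\E\prod_{i=1}^k\det(w_i-A)\,\overline{\det(w_i'-A)}
=\frac1{\Delta(w)\overline{\Delta(w')}}\det\Big(\sum_{m=0}^{N+k-1}(w_i\overline{w_j'})^m\Big)_{i,j=1}^k .
\]
Take $w_i=e^{\ii x_i/N}$ and $w_i'=e^{\ii \bar x_{k+i}/N}$, and use $\det(e^{\ii\theta}-A)=\ii^Ne^{\ii N\theta/2}e^{\ii\sum\theta_j/2}Z_A(\theta)$. The phases involving the $\theta_j$ cancel. Divided by $N$, the sums over $m$ are Riemann sums for the integrals in \eqref{Mdet}. This gives locally uniform convergence where the $x_j$ are distinct, and the maximum principle extends it to $\mathbb C^{2k}$. Haar measure corresponds to the uniform measure $\nu$.
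\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\varphi$ uniformly in $[0,2\pi)$. Let $\nu$ be uniform on the $N+k$ points $e^{\ii\varphi+2\pi\ii j/(N+k)}$, and take $A$ diagonal with eigenvalues as in Lemma \ref{lem:det}. The lemma gives (i). The eigenvalues are distinct, so only $k$ of the $N+k$ sites are vacant. This gives (ii).
\end{proof}

\begin{defn}
A \emph{$k$-model} is a family of measure spaces $(\Omega_T,\mu_T)$, with a real function $f\in C^1(\mathbb R)$ depending measurably on the point of $\Omega_T$, such that for all $n\in\{0,1\}^{2k}$
\[
\int\prod_{j=1}^{2k}f^{(n_j)}(x_j)\,d\mu_T\longrightarrow\partial^nm_k(x)\qquad(T\to\infty)
\]
locally uniformly in $x\in\mathbb R^{2k}$.
\end{defn}

\begin{lem}\label{lem:JMmodel}
Assume $\JM(k)$. Then $\Omega_T=[T,2T]$, $d\mu_T=dt/(a_kTL^{k^2})$ and $f(x)=Z(t+x/L)$ form a $k$-model.
\end{lem}

\begin{proof}
Bernstein's inequality in $L^{2k}$ and the rotation invariance of Haar measure give $F(m,\dots,m)\le2^{-2km}g_k\le g_k$. So \eqref{JM} shows that, for fixed $m$ and $R$,
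\[
\limsup_{T\to\infty}\ \sup_{|x|\le R}\|f^{(m)}(x)\|_{L^{2k}(\mu_T)}\le g_k^{1/2k}.
\]
For $|x_j|\le R$, replace each $f^{(n_j)}(x_j)$ by its Taylor polynomial of degree $m-1$ at $0$. By Minkowski's inequality the remainder has $L^{2k}(\mu_T)$ norm at most $(g_k^{1/2k}+o(1))R^m/m!$. By \eqref{JM} and Lemma \ref{lem:det}, the integral of the product of the Taylor polynomials tends to a partial sum of the Taylor series of the entire function $\partial^nm_k$. Apply H\"older's inequality, let $T\to\infty$, and then let $m\to\infty$.
\end{proof}

\section{Zero-free intervals and the proof of Theorem \ref{thm:main}}

We first construct the approximating subspace.

\begin{lem}\label{lem:space}
For $\lambda\ge2$ there is a subspace $V\subset\cH$ with $\dim V\le\lambda+C\log^2\lambda$ such that
\[
\dist(e_x,V)+\dist(e_x',V)\le\lambda^{-3}\qquad(|x|\le\pi\lambda).
\]
\end{lem}

\begin{proof}
Put $x=2\pi s$ and $J=\lceil\lambda/2\rceil+1$. In the orthonormal basis $(e_{2\pi j})_{j\in\mathbb Z}$,
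\[
e_{2\pi s}=\sum_{|j|<J}\frac{\sin\pi(s-j)}{\pi(s-j)}e_{2\pi j}+\frac{\sin\pi s}{\pi}\big(h_+(s)+h_-(s)\big),\qquad
h_\pm(s)=\sum_{\pm j\ge J}\frac{(-1)^j}{s-j}e_{2\pi j}.
\]
The $\cH$-valued function $h_+$ is holomorphic, with norm at most $C$, for $\re s\le J-\frac12$. The range $|s|\le\lambda/2$ is covered by $O(\log\lambda)$ intervals $\{2^r\le J-s\le2^{r+1}\}$ with $r\ge0$. Such an interval has half-length $2^{r-1}$, and the disc of radius $2^r$ about its midpoint lies in $\re s\le J-\frac12$. So on this interval $h_+$ and $h_+'$ are within $O(m2^{-m})$ of the Taylor polynomial of $h_+$ of degree $m$ at the midpoint and of its derivative. The same holds for $h_-$.

Take $m=\lceil C\log\lambda\rceil$. Let $V$ be spanned by the $e_{2\pi j}$ with $|j|<J$ and by the coefficients of all these Taylor polynomials.
\end{proof}

\begin{prop}\label{prop:model}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and $0<\lambda\le k-C\log^2k$. In any $k$-model, for all large $T$, there is a set of positive $\mu_T$-measure on which $f$ has no zero in $I=[-\pi\lambda,\pi\lambda]$.
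\end{prop}

\begin{proof}
By increasing $C$ and $\lambda$, we may assume that $k$ is large and $\lambda\ge k/2$. Enlarge the space of Lemma \ref{lem:space} to have dimension exactly $k$. The linear span $\cH_0$ of $\{e_x:x\in\mathbb R\}$ is dense in $\cH$. So after a small perturbation we obtain $V\subset\cH_0$ of dimension $k$ whose orthogonal projection $P$ satisfies
\begin{equation}\label{leak}
\|(1-P)e_x\|+\|(1-P)e_x'\|\le2\lambda^{-3}\qquad(x\in I).
\end{equation}
Let $\phi_1,\dots,\phi_k$ be an orthonormal basis of $V$.

The vectors $e_x$ and $e_x'$, $x\in\mathbb R$, are linearly independent. We may therefore define a linear map $v$ from their span to $\mathbb C^k$ by
\[
v(e_x)=f(x)\,(1,x,\dots,x^{k-1})^T,\qquad v(e_x')=\partial_xv(e_x).
\]
Put $D(\psi_1,\dots,\psi_k)=\det(v(\psi_1),\dots,v(\psi_k))$. Then $D(e_{x_1},\dots,e_{x_k})=\Delta(x)\prod_jf(x_j)$. By \eqref{gram}, the definition of a $k$-model and multilinearity,
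\begin{equation}\label{iso}
\int|D(\psi_1,\dots,\psi_k)|^2\,d\mu_T\longrightarrow\det\big(\langle\psi_i,\psi_j\rangle\big)_{i,j=1}^k .
\end{equation}

Let $D_0=D(\phi_1,\dots,\phi_k)$, and let $R_j(x)$ be the same determinant with $\phi_j$ replaced by $(1-P)e_x$. That is,
\begin{equation}\label{Rj}
R_j(x)=D(\phi_1,\dots,\phi_{j-1},e_x,\phi_{j+1},\dots,\phi_k)-\langle e_x,\phi_j\rangle D_0 .
\end{equation}
By \eqref{iso},
\begin{equation}\label{three}
\int|D_0|^2d\mu_T\to1,\qquad\int|R_j(x)|^2d\mu_T\to\|(1-P)e_x\|^2,\qquad\int|R_j'(x)|^2d\mu_T\to\|(1-P)e_x'\|^2 .
\end{equation}
The convergence is uniform for $x\in I$, since it is locally uniform in the definition of a $k$-model.

Suppose that $f(x_0)=0$ for some $x_0\in I$. Then $v(e_{x_0})=0$, so the first term in \eqref{Rj} vanishes at $x_0$ for every $j$. Hence
\[
\tfrac12|D_0|^2\le\|Pe_{x_0}\|^2|D_0|^2=\sum_{j=1}^k|R_j(x_0)|^2\le\sum_{j=1}^k\int_I\big(2|R_j(x)|^2+|R_j'(x)|^2\big)\,dx .
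\]
The last step is the elementary Sobolev inequality on an interval of length at least $1$.

Suppose that $f$ has a zero in $I$ $\mu_T$-almost everywhere, along a sequence $T\to\infty$. Integrating the last inequality and using \eqref{leak} and \eqref{three}, we get $\frac12\le k\cdot2\pi\lambda\cdot8\lambda^{-6}$. This is false when $k$ is large and $\lambda\ge k/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\lambda=k-C\log^2k$, which we may assume to be positive. By Lemma \ref{lem:JMmodel} and Proposition \ref{prop:model}, for every large $T$ there is $t\in[T,2T]$ such that $Z$ has no zero in $[t-\pi\lambda/L,\,t+\pi\lambda/L]$. Hence $\Lambda\ge\lambda$.
\end{proof}

\section{A two-sided amplifier and the proof of Theorem \ref{thm:uncond}}

\subsection{The twisted fourth moment}

For a finite list $X=(x_1,\dots,x_r)$ of complex numbers, define $d_X$ by $\prod_i\zeta(s+x_i)=\sum_nd_X(n)n^{-s}$. We use the theorem of Bettin, Bui, Li and Radziwi\l\l, which extends earlier work of Hughes and Young \cite{HY}.

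\begin{prop}[{\cite[Theorem 1.1]{BBLR}}]\label{prop:BBLR}
Fix $\vartheta<\frac14$ and a smooth function $\Phi$ supported in $[1,2]$. Let $A_h\ll_\varepsilon h^\varepsilon$ and $B_l\ll_\varepsilon l^\varepsilon$ be supported on $h,l\le T^\vartheta$, and let $\alpha_1,\dots,\alpha_4\ll1/L$. Then, for some $\delta=\delta(\vartheta)>0$,
\begin{multline*}
\int\zeta(\tfrac12+\ii t+\alpha_1)\zeta(\tfrac12+\ii t+\alpha_2)\zeta(\tfrac12-\ii t-\alpha_3)\zeta(\tfrac12-\ii t-\alpha_4)\sum_{h,l}\frac{A_hB_l}{h^{1/2+\ii t}l^{1/2-\ii t}}\,\Phi\Big(\frac tT\Big)dt\\
=\sum_{\substack{S\subset\{1,2,3,4\}\\|S|=2}}\mathcal D\big((\alpha_i)_{i\in S},(-\alpha_j)_{j\notin S}\big)\int\Big(\frac t{2\pi}\Big)^{\sum_{i\in S}\alpha_i-\alpha_1-\alpha_2}\Phi\Big(\frac tT\Big)dt+O(T^{1-\delta}).
\end{multline*}
Here $\mathcal D$ is the meromorphic continuation of
\[
\mathcal D(X,Y)=\sum_{h,l}\frac{A_hB_l}{\sqrt{hl}}\sum_{hm=ln}\frac{d_X(m)d_Y(n)}{\sqrt{mn}} .
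\]
\end{prop}

In \cite{BBLR} the inner sum is written out as an Euler product. We also need the following standard factorization (see \cite{CFKRS}). If $X$ and $Y$ have four elements each, then
\begin{equation}\label{euler}
\sum_{r\ge1}\frac{d_X(r)d_Y(r)}r=\mathcal A(X,Y)\prod_{x\in X,\,y\in Y}\zeta(1+x+y).
\end{equation}
The Euler product $\mathcal A$ is holomorphic and bounded when all the variables have real part greater than $-\frac18$, and $\mathcal A(0,0)=a_4$.

\subsection{The amplified mean square}

Let $J=(\frac38,\frac12)$. Fix $b\ge2$ and real functions $\psi_+\in C_c^\infty(J)$ and $\psi_-\in C_c^\infty(-J)$, neither of them zero. Put $\widehat\psi(\xi)=\int\psi(u)e^{-\xi u}du$. In what follows $\xi,\eta\in\mathbb C^4$, and their first two coordinates are fixed:
\[
\xi_1=\eta_1=-\ii b,\qquad\xi_2=\eta_2=\ii b .
\]
Define
\[
\omega(\xi)=\Delta(\xi)\,\widehat\psi_+(\xi_3)\widehat\psi_-(\xi_4),\qquad
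\omega^*(\eta)=\overline{\omega(-\bar\eta)}=\Delta(-\eta)\,\widehat\psi_+(-\eta_3)\widehat\psi_-(-\eta_4),
\]
and, integrating over any vertical lines,
\begin{equation}\label{cdef}
c(p,q)=\frac1{(2\pi\ii)^2}\iint\omega(\xi)\,e^{(\xi_3-\xi_4)/2}\,e^{-\xi_3p+\xi_4q}\,d\xi_3\,d\xi_4 .
\end{equation}
By Fourier inversion, $c$ is a constant coefficient differential operator applied to $\psi_+(\frac12-p)\psi_-(q-\frac12)$. So $c$ is a finite sum of products $c_1(p)c_2(q)$ with $c_1,c_2\in C_c^\infty(0,\frac18)$. Our test function is
\[
H(t)=e^{\ii tL}\,\zeta\Big(\frac12+\ii t-\frac{\ii b}L\Big)\zeta\Big(\frac12+\ii t+\frac{\ii b}L\Big)\sum_{m,n\ge1}\frac{c\big(\frac{\log m}L,\frac{\log n}L\big)}{m^{1/2+\ii t}\,n^{1/2-\ii t}} .
\]

\begin{prop}\label{prop:amp}
Let $(\phi_1,\phi_2,\phi_3,\phi_4)=(e_{-b},e_b,\psi_+,\psi_-)$ and
\[
K(s)=\det\Big(\int_{-1/2}^{1/2}e^{\ii su}\phi_i(u)\overline{\phi_j(u)}\,du\Big)_{i,j=1}^4 .
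\]
For $\Phi$ as in Proposition \ref{prop:BBLR} and $r=0,1$,
\[
\int|H^{(r)}(t)|^2\,\Phi\Big(\frac tT\Big)dt=\Big((-1)^rK^{(2r)}(0)\,a_4\int\Phi+o(1)\Big)TL^{16+2r}.
\]
\end{prop}

\begin{proof}
The function
\[
C_T(y,y')=\frac1{TL^{16}}\int H\Big(t+\frac yL\Big)\overline{H\Big(t+\frac{\bar y'}L\Big)}\,\Phi\Big(\frac tT\Big)dt
\]
is holomorphic for $|y|,|y'|<3$. By Cauchy's formula it suffices to prove that
\begin{equation}\label{goal}
C_T(y,y')\longrightarrow K(y-y')\,a_4\int\Phi\qquad\text{uniformly for }|y|=1,\ |y'|=2 .
\end{equation}
Write $z_j=\xi_j+\ii y$ and $z_{4+j}=\eta_j+\ii y'$ for $1\le j\le4$. On this torus the points $z_1,z_2,z_5,z_6$ are at distance at least $1$ from each other.

\emph{Step 1: the arithmetic.} The product of the two amplifiers in $C_T$ is a double sum over $(m,n)$ and $(m',n')$. Put $h=mn'$ and $l=nm'$. The product becomes a finite sum of twists of the kind in Proposition \ref{prop:BBLR}, with some $\vartheta<\frac14$. Apply that proposition with $(\alpha_1,\dots,\alpha_4)=(z_1,z_2,z_5,z_6)/L$. Insert \eqref{cdef} and its complex conjugate, on the lines
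\begin{equation}\label{lines}
\re\xi_3=R,\qquad\re\xi_4=-R,\qquad\re\eta_3=-R-10,\qquad\re\eta_4=R+10,
\end{equation}
where $R=10$. The variables $m,n',n,m'$ then carry the weights $m^{-z_3/L}$, $n'^{-z_8/L}$, $n^{z_4/L}$ and $m'^{z_7/L}$.

The six sets $S$ correspond to the four-element sets $U\subset\{1,\dots,8\}$ with $3,8\in U$ and $4,7\notin U$. We call these sets \emph{admissible}. Put $X_U=(z_i/L)_{i\in U}$ and $Y_U=(-z_j/L)_{j\notin U}$. By \eqref{euler}, the corresponding factor $\mathcal D$ equals
\[
\frac1{(2\pi\ii)^4}\int\omega(\xi)\omega^*(\eta)\,e^{(z_3+z_8-z_4-z_7)/2}\,\mathcal A(X_U,Y_U)\prod_{i\in U,\,j\notin U}\zeta\Big(1+\frac{z_i-z_j}L\Big)\,d\xi_3\,d\xi_4\,d\eta_3\,d\eta_4 .
\]
Indeed, this holds by absolute convergence when the four arguments of $\mathcal D$ have positive real parts. It persists by continuation, because $\re(z_i-z_j)\ge5$ whenever $i\in\{3,8\}$ or $j\in\{4,7\}$.

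Each of the sixteen zeta factors is $O(L)$ and is asymptotic to $L/(z_i-z_j)$. Also $\mathcal A$ is bounded and tends to $a_4$, and $\omega\omega^*$ decays rapidly on the lines. So dominated convergence applies. The remaining factors are $e^{\ii(y-y')}=e^{(z_1+z_2-z_5-z_6)/2}$, which comes from $e^{\ii tL}$, and the power of $t/2\pi$, which tends to $\exp(\sum_{i\in U\setminus\{3,8\}}z_i-z_1-z_2)$. Together with $e^{(z_3+z_8-z_4-z_7)/2}$ they form the numerator of $\cM_U(z)$. Therefore, uniformly on the torus,
\begin{equation}\label{adm}
C_T(y,y')\longrightarrow a_4\int\Phi\cdot\sum_{U\text{ admissible}}I_U,\qquad
I_U=\frac1{(2\pi\ii)^4}\int\omega(\xi)\omega^*(\eta)\,\cM_U(z)\,d\xi_3\,d\xi_4\,d\eta_3\,d\eta_4 .
\end{equation}

\emph{Step 2: the other sets contribute nothing.} Let $U$ be a four-element set that is not admissible. On the lines \eqref{lines} with $R\ge10$, every difference $z_i-z_j$ involving one of $z_3,z_4,z_7,z_8$ has real part of modulus at least $5$. So $I_U$ does not depend on $R\ge10$.

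By the supports of $\psi_\pm$, the integral of $|\omega\omega^*|$ over these lines is $O(R^Ce^{-3R/2})$. At least one of the indices $3,4,7,8$ is on the wrong side of $U$, so $\cM_U(z)\ll e^{R}$. Letting $R\to\infty$ gives $I_U=0$.

\emph{Step 3: the determinant.} We may now extend the sum in \eqref{adm} to all $U$. By \eqref{Msum} this replaces $\cM_U$ by $\cM_4$. Since $\Delta$ is translation invariant, the factors $\Delta(\xi)\Delta(-\eta)$ in $\omega\omega^*$ cancel the denominator in \eqref{Mdet}. What is left is
\[
\frac1{(2\pi\ii)^4}\int\widehat\psi_+(\xi_3)\widehat\psi_-(\xi_4)\widehat\psi_+(-\eta_3)\widehat\psi_-(-\eta_4)\det\Big(\int_{-1/2}^{1/2}e^{\ii(y-y')u}e^{(\xi_i-\eta_j)u}du\Big)d\xi_3\,d\xi_4\,d\eta_3\,d\eta_4 .
\]
Fourier inversion in the last two rows and the last two columns turns this into $K(y-y')$. This proves \eqref{goal}.
\end{proof}

\subsection{Wirtinger's inequality}

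\begin{prop}\label{prop:wirt}
Let $b\ge2$, and let $P$ be the orthogonal projection of $\cH$ onto the span of $e_{-b}$, $e_b$, $\mathbf 1_J$ and $\mathbf 1_{-J}$. Put
\[
W(b)=\tr(Pu^2)-\tr(PuPu).
\]
If $W(b)<(\pi/2b)^2$, then $\Lambda\ge2b/\pi$.
\end{prop}

\begin{proof}
Suppose that $\Lambda<2b/\pi$. Then, for large $T$, every closed interval of length $4b/L$ in $[T/2,3T]$ contains a zero of $Z$. As $t$ runs over a closed interval of length $2b/L$, the points $t-b/L$ and $t+b/L$ together cover an interval of length $4b/L$. So consecutive zeros of $H$ in $[T-1,2T+1]$ are at most $2b/L$ apart.

Take a real function $\chi\in C_c^\infty(1,2)$, not identically zero. Apply Wirtinger's inequality to $\chi(t/T)H(t)$ between consecutive zeros of $H$, and sum. This gives
\[
\int|\chi(t/T)H(t)|^2dt\le\Big(\frac{2b}{\pi L}\Big)^2\int\Big|\frac d{dt}\big(\chi(t/T)H(t)\big)\Big|^2dt .
\]
By Proposition \ref{prop:amp}, the term containing $\chi'$ is negligible, and
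\[
\Big(\frac\pi{2b}\Big)^2\le-\frac{K''(0)}{K(0)} .
\]
Let $Q$ be the projection onto the span of $\phi_1,\dots,\phi_4$. Then $K(s)/K(0)$ is the determinant of $Qe^{\ii su}Q$ on that span, so
\[
-K''(0)/K(0)=\tr(Qu^2)-\tr(QuQu)+(\tr Qu)^2 .
\]
Now let $\psi_\pm\to\mathbf 1_{\pm J}$ in $\cH$. Then $Q\to P$, and $\tr Pu=0$ by the symmetry $u\mapsto-u$. Hence $(\pi/2b)^2\le W(b)$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncond}]
On $(0,\frac12)$ define
\[
\mathsf c(u)=\cos bu-\kappa_c\mathbf 1_J(u),\qquad\mathsf s(u)=\sin bu-\kappa_s\mathbf 1_J(u),
\]
where $\kappa_c$ and $\kappa_s$ are the averages of $\cos bu$ and $\sin bu$ over $J$. The range of $P$ has an orthogonal basis consisting of the even extensions of $\mathsf c$ and $\mathbf 1_J$ and the odd extensions of $\mathsf s$ and $\mathbf 1_J$.

Multiplication by $u$ interchanges even and odd functions. So $\tr(PuPu)$ is twice the sum of the squares of four matrix entries. We discard the two entries that pair $\mathbf 1_J$ with $\mathsf c$ or $\mathsf s$, which can only increase $W(b)$. The terms involving only $\mathbf 1_J$ contribute twice the variance of the uniform distribution on $J$, which is $1/384$. Thus, with all integrals taken over $(0,\frac12)$,
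\begin{equation}\label{Wbound}
W(b)\le\frac1{384}+\frac{\int u^2\mathsf c^2}{\int\mathsf c^2}+\frac{\int u^2\mathsf s^2}{\int\mathsf s^2}-\frac{2\big(\int u\,\mathsf c\,\mathsf s\big)^2}{\int\mathsf c^2\int\mathsf s^2}.
\end{equation}
Take $b=1.7\pi$. The integrals are elementary, and Appendix \ref{app} gives
\[
0.1542<\int\mathsf c^2<0.1544,\qquad0.2252<\int\mathsf s^2<0.2254,
\]
\[
\int u^2\mathsf c^2<0.00273,\qquad\int u^2\mathsf s^2<0.01575,\qquad\int u\,\mathsf c\,\mathsf s>0.00904 .
\]
Hence
\[
W(b)<0.00261+0.01771+0.06994-0.00469<0.0856 ,
\]
whereas $(\pi/2b)^2=3.4^{-2}>0.0865$. By continuity, the hypothesis of Proposition \ref{prop:wirt} also holds for some $b>1.7\pi$. Therefore $\Lambda>3.4$.
\end{proof}

\section{Large $k$ and the proofs of Theorem \ref{thm:largek} and Corollary \ref{cor:hall}}

We start from the Painlev\'e representation of \cite{FW,Bailey}, in the form recalled in \cite[Sections 1 and 7]{KW2}. For integers $0\le M\le k$,
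\begin{equation}\label{pain}
F_1(M,k)=(-1)^Mg_k\Big(\frac d{dx}\Big)^{2M}\exp\Big(-\sum_{n\ge2}c_n\frac{(4x)^n}n\Big)\Big|_{x=0}.
\end{equation}
Here $c_2=1/(64(4k^2-1))$, and $\sigma(s)=-k^2+\sum_{n\ge2}c_ns^n$ satisfies
\[
(s\sigma'')^2+4\big((\sigma')^2-\tfrac1{64}\big)(\sigma-s\sigma')-\frac{k^2}{16}=0 .
\]

\begin{lem}\label{lem:rec}
For $0\le M\le k$ we have
\[
F_1(M,k)=g_k\,(2M)!\,[y^M]\exp\Big(\sum_{n=1}^kr_n(\beta y)^n\Big),\qquad\beta=\frac1{8(4k^2-1)},
\]
where $r_1=1$, $r_2=4/(4k^2-9)$, and $0<r_n\le(C/k^2)^{n-1}$ for $2\le n\le k$.
\end{lem}

\begin{proof}
Differentiate the equation and divide by $2\sigma''$. This gives
\[
s^2\sigma'''+s\sigma''+4\sigma\sigma'-6s(\sigma')^2+\frac s{32}=0 .
\]
Comparing coefficients of $s^{n-1}$, for $n\ge3$, we find
\[
n\big(4k^2-(n-1)^2\big)c_n=\sum_{\substack{i+j=n\\i,j\ge2}}(2n-6ij)c_ic_j .
\]
So $c_n=0$ for odd $n<2k$. Write $nc_{2n}=(-1)^{n-1}c_2^nf_n$ and $D_n=4k^2-(2n-1)^2$. Then $f_1=1$, and for $2\le n\le k$
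\[
f_n=\frac1{D_n}\sum_{\substack{i+j=n\\i,j\ge1}}\Big(12-\frac{2n}{ij}\Big)f_if_j .
\]
Each bracket lies between $8$ and $12$, so all the $f_n$ are positive, and $f_2=8/D_2$. Substituting in \eqref{pain} with $y=-x^2$ gives the stated formula, with $\beta=8c_2$ and $r_n=2^{n-1}f_n/n^2$.

It remains to bound $f_n$. Put $\Pi_n=D_2\cdots D_n$ and $\Pi_1=1$. The $D_j$ decrease, so $\Pi_i\Pi_j\ge\Pi_{i+j-1}$. Induction and the recursion for the Catalan numbers then give
\[
f_n\le\frac{12^{n-1}}{\Pi_n}\cdot\frac1n\binom{2n-2}{n-1}\le\frac{48^{n-1}}{\Pi_n}.
\]
Finally $D_j\ge2k(k-j+1)$ for $j\le k$, so
\[
\Pi_n\ge(2k)^{n-1}(k-1)(k-2)\cdots(k-n+1)\ge\big(2k(k-1)/e\big)^{n-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largek}]
All the quantities involved are positive, so we may assume that $k$ is large and $M\ge1$. Write $(M)_j=M(M-1)\cdots(M-j+1)$. By Lemma \ref{lem:rec},
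\[
F_1(M,k)=g_k\,\frac{(2M)!\,\beta^M}{M!}\,\Sigma,\qquad
\Sigma=\sum_{m_2,\dots,m_k\ge0}(M)_{2m_2+3m_3+\cdots+km_k}\prod_{n=2}^k\frac{r_n^{m_n}}{m_n!}.
\]
Since $0\le(M)_j\le M^j$ and $M\le k$,
\[
\Sigma\le\exp\Big(\sum_{n=2}^kr_nM^n\Big)=\exp\Big(\frac{M^2}{k^2}+O\Big(\frac1k\Big)\Big).
\]
For a lower bound, keep only the terms with $m_3=\dots=m_k=0$, and use $(M)_{2m}\ge M^{2m}-2m^2M^{2m-1}$. As $r_2M^2=O(1)$, this gives
\[
\Sigma\ge e^{r_2M^2}-O(r_2M)=\exp\Big(\frac{M^2}{k^2}+O\Big(\frac1k\Big)\Big).
\]
The last assertion of the theorem follows from $(2k)!/k!\sim\sqrt2\,(4k/e)^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hall}]
Suppose that $f$ vanishes at both ends of an interval of length $\ell$. On each half of the interval $f$ is the integral of $f'$ from the nearer end, so Young's inequality gives
\[
\int|f|^{2k}\le(\ell/2)^{2k}\int|f'|^{2k}.
\]
We may assume that $\Lambda$ is finite. Let $\lambda>\Lambda$. For large $T$, the gaps between zeros of $Z$ that lie in $[T,2T]$ have length at most $2\pi\lambda/L$ and cover $[T+1,2T-1]$. Summing over them,
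\[
\int_{T+1}^{2T-1}Z^{2k}\,dt\le\Big(\frac{\pi\lambda}L\Big)^{2k}\int_T^{2T}(Z')^{2k}\,dt .
\]
The hypothesis now gives $F_1(0,k)\le(\pi\lambda)^{2k}F_1(k,k)$. Let $\lambda\to\Lambda$. The asymptotic formula follows from Theorem \ref{thm:largek}.
\end{proof}

\appendix
\section{Numerical data}\label{app}

We evaluate the integrals in \eqref{Wbound} at $b=1.7\pi$. Over $(0,\frac12)$, for $j=0,2$,
\[
\int u^j\cos^2bu=\frac12\Big(\int u^j+\int u^j\cos2bu\Big),\qquad
\int u^j\sin^2bu=\frac12\Big(\int u^j-\int u^j\cos2bu\Big),
\]
and
\begin{align*}
\int\cos2bu&=\frac{\sin b}{2b}\approx-0.0757406,\\
\int u^2\cos2bu&=\frac{\sin b}{8b}+\frac{\cos b}{4b^2}-\frac{\sin b}{4b^3}\approx-0.0124556,\\
\int u\cos bu\,\sin bu&=\frac{\sin b}{8b^2}-\frac{\cos b}{8b}\approx-0.0173026 .
\end{align*}
At the endpoints of $J$ the angle $bu$ equals $114.75^\circ$ and $153^\circ$. Integration by parts gives the following values.
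\[
\begin{array}{c|ccc}
&j=0&j=1&j=2\\\hline
\int_Ju^j&1/8&7/128&37/1536\\
\int_Ju^j\cos bu&-0.0850361&-0.0378229&-0.0169277\\
\int_Ju^j\sin bu&\phantom{-}0.0884427&\phantom{-}0.0380979&\phantom{-}0.0165206
\end{array}
\]
Thus $\kappa_c\approx-0.680288$ and $\kappa_s\approx0.707542$. Expanding the products, we obtain
\begin{align*}
\int\mathsf c^2&\approx0.212130-0.057849=0.154281,\\
\int\mathsf s^2&\approx0.287870-0.062577=0.225293,\\
\int u^2\mathsf c^2&\approx0.0146055-0.0230314+0.0111480=0.0027221,\\
\int u^2\mathsf s^2&\approx0.0270611-0.0233780+0.0120591=0.0157422,\\
\int u\,\mathsf c\,\mathsf s&\approx-0.0173026+0.0259176+0.0267613-0.0263229=0.0090534 .
\end{align*}
Each of these five values is correct to within $2\cdot10^{-6}$. As a check on the normalization, omit $\mathbf 1_{\pm J}$ from the range of $P$. The same computation then gives $W(b)\approx0.1445\approx2.63^{-2}$ at $2b/\pi=2.63$, in agreement with Hall's bound \cite{Hall05}.

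\end{document}
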